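# The Number of Conflicts Needed for Unsatisfiability, with Implications to Literal Occurrences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an extremal problem of Scheder and Zumstein. Two clauses are in *conflict* if one contains a literal and the other its negation. How few conflicts can an unsatisfiable $k$-CNF formula have? The answer was known to lie between $\Omega(2.69^k)$ and $O(3.51^k)$, and it was open whether an exponential growth rate exists. We prove that the answer is $\gamma^{k+o(k)}$, where $\gamma=3.2658\ldots$ is given by an explicit integral equation.

We also answer a second question of Scheder and Zumstein. For large $k$, every unsatisfiable $k$-CNF formula has a variable whose numbers of positive and negative occurrences have product more than $2.0001^k$. From the other side, we lower the best known bound for this product from $O(3.01^k)$ to $2.21^k$.

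Finally, we determine the curve in the $(a,b)$-plane at which formulas with at most $a^k$ negative and $b^k$ positive occurrences per variable can become unsatisfiable. Our constructions for the last two results build on Gebauer's method of reading a formula off a tree whose leaves lie at different depths.

## 1 Introduction

A *$k$-CNF formula* is a finite set of clauses, each consisting of $k$ literals on distinct variables. The *degree* $d(u)$ of a literal $u$ is the number of clauses containing it. Two clauses $C,D$ form a *conflict* if $u\in C$ and $\bar u\in D$ for some literal $u$. We write $e(F)$ for the number of conflicts of $F$.

By the Lopsided Local Lemma [4], an unsatisfiable $k$-CNF formula has a clause that takes part in $\Omega(2^k)$ conflicts. The formula consisting of all $2^k$ clauses on $k$ variables shows that this order is correct. Its total number of conflicts, however, is $\binom{2^k}{2}$, far more than the Local Lemma demands. Scheder and Zumstein [12] therefore introduced
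$$gc(k):=\max\{m:\text{ every $k$-CNF formula $F$ with $e(F)\le m$ is satisfiable}\}$$
and showed that $gc(k)=\Omega(2.32^k)$ and $gc(k)=O(4^k\log^3k/k)$. They later obtained the following bounds, which to our knowledge are the best previously known.

**Theorem 1.1 (Scheder and Zumstein [13], see also [11]).** *$gc(k)=\Omega(2.69^k)$ and $gc(k)=O(3.51^k)$.*

**Open Problem 1** ([13]). Does $gc(k)^{1/k}$ converge, and if so, to what value?

They tentatively put forward $\sqrt8$. Our main theorem shows that the limit exists and is larger. Define $\gamma=3.2658\ldots$ by
$$\int_2^\gamma\frac{dt}{t\ln\frac{t}{t-1}}=1 .$$

**Theorem 1.2.** *We have $|\ln gc(k)-k\ln\gamma|=O(\sqrt{k\ln k})$. In particular $gc(k)^{1/k}\to\gamma$.*

Our constructions in Section 4 use an idea of Gebauer [5]. Label the two edges below each inner node of a binary tree with a new variable and its negation, and let each leaf form a clause from the last $k$ labels on its branch. The formula is unsatisfiable, and a literal occurs only in clauses of leaves close below it. By placing the leaves at suitably different depths, Gebauer improved a bound of Hoory and Szeider [9] and showed that $O(2^k/k)$ occurrences per variable suffice for unsatisfiability. Gebauer, Szabó and Tardos [6] then found the asymptotically exact value through a continuous version of the construction.

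The construction for Theorem 1.2 can also be described by a tree. To save conflicts, the two sides of a node must be very unequal. We therefore place at a node a biased monotone formula, and let the bias change gradually with the depth. The construction behind Theorem 1.1 uses one such formula, at the root. For the matching lower bound we arrange the variables of an arbitrary formula in levels, which play the role of the depths in a tree.

**Occurrences of a single variable.** A variable $x$ alone causes $d(x)d(\bar x)$ conflicts. The Local Lemma forces this product to be at least $2^{k-o(k)}$ for some variable of an unsatisfiable formula.

**Open Problem 2** ([13]). Is there an $a>2$ such that every unsatisfiable $k$-CNF formula has a variable with $d(x)d(\bar x)\ge a^k$?

The answer is yes.

**Theorem 1.3.** *For large $k$, every unsatisfiable $k$-CNF formula has a variable with $d(x)d(\bar x)>2.0001^k$.*

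In [13] unsatisfiable formulas are constructed in which all these products are $O(3.01^k)$. We improve this as follows, but we do not determine the best base.

**Theorem 1.4.** *For large $k$ there is an unsatisfiable $k$-CNF formula with $d(x)d(\bar x)\le 2.21^k$ for every variable $x$.*

One can also bound the two degrees separately. For $1<a\le b$, call a $k$-CNF formula *$(a,b)$-bounded* if $d(\bar x)\le a^k$ and $d(x)\le b^k$ for all variables $x$. Up to polynomial factors in the degrees, it is shown in [13] that such formulas can be unsatisfiable if $b\ge a/(a-1)$, and are always satisfiable if $a<\sqrt2$ and $b\le a^2/\sqrt{a^2-1}$. We close this gap. Let
$$\psi(a,b):=\min_{1/2\le\rho<1}\left(\frac{\ln a}{\ln\frac1\rho}+\frac{\ln(b/a)}{\ln\frac1{1-\rho}}\right).$$

**Theorem 1.5.** *Fix $1<a\le b$ and let $k$ be large.*

*(i) If $\psi(a,b)<1$, then every $(a,b)$-bounded $k$-CNF formula is satisfiable.*

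*(ii) If $\psi(a,b)>1$, then some $(a,b)$-bounded $k$-CNF formula is unsatisfiable.*

Part (i) is the truncation argument of [13] with optimal parameters, an improvement that was anticipated there. Part (ii) shows that this argument is tight.

**Notation.** Throughout, $k$ is sufficiently large. We write $\mathrm{vbl}(C)$ for the set of variables of a clause $C$. A literal is *pure* if its negation does not occur. Deleting the clauses that contain a pure literal does not affect satisfiability. A *branch* of a rooted tree is a path from the root to a leaf.

For $s>0$ define $s^*$ by $e^{-s}+e^{-s^*}=1$. The map $s\mapsto s^*$ is a decreasing involution with fixed point $\ln2$. Put $\varphi(s):=\max\{\ln2,s^*\}$ and $\varepsilon:=\ln\gamma$. Substituting $t=e^s$ in the definition of $\gamma$ gives
$$\int_{\ln2}^{\varepsilon}\frac{ds}{s^*}=1.\tag{1}$$

**Organization of this paper.** Section 2 introduces the trees and proves the upper bound of Theorem 1.2. Section 3 proves the lower bound. Section 4 contains the proofs of Theorems 1.5 and 1.4. Theorem 1.3 is proved in the appendix.

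## 2 Constructing unsatisfiable $k$-CNF formulas with few conflicts

A *block* is an unsatisfiable formula in which every clause is nonempty and is either *positive* (all its literals are positive) or *negative*. A *block tree* is a finite rooted tree in which every inner node carries a block, and different nodes use disjoint sets of variables. An inner node has one child for each clause of its block. The edge to this child is labeled with the clause, and is called positive or negative accordingly.

If every block has the form $\{\{x\},\{\bar x\}\}$ we recover Gebauer's binary trees. Her basic observation carries over.

**Observation 2.1.** *For each leaf of a block tree, form a clause from any of the literals on its branch. The resulting formula is unsatisfiable.*

Indeed, an assignment violates a clause of every block. Following violated labels from the root leads to a leaf whose branch carries only false literals.

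A *$(p,q,s)$-block* is a block consisting of at most $k^3e^{ps}$ positive clauses of size $p$ and at most $k^3e^{qs^*}$ negative clauses of size $q$. The next lemma is essentially from [13], where it is adapted from Erdős [2].

**Lemma 2.2.** *Fix a compact interval $I\subset(0,\infty)$. For large $k$, all $s\in I$ and all integers $1\le p,q\le k$ there is a $(p,q,s)$-block.*

*Proof:* Take $N=\lfloor k^3/2\rfloor$ variables. Choose $\lceil Ne^{ps}\rceil$ positive clauses of size $p$ and $\lceil Ne^{qs^*}\rceil$ negative clauses of size $q$, uniformly and independently. Any assignment has at least $e^{-s}N$ false variables or at least $e^{-s^*}N$ true ones.

In the first case it violates a random positive clause with probability at least $(e^{-s}-k/N)^p\ge\frac34e^{-ps}$. So it satisfies all chosen clauses with probability at most $e^{-3N/4}$. The second case is symmetric. Since $2^Ne^{-3N/4}<1$, some choice is unsatisfiable. $\square$

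The constant $\gamma$ enters both halves of Theorem 1.2 through the following calculation.

**Lemma 2.3.** *For every $z>0$ we have $z+\int_0^k\varphi(z/t)\,dt\ge\varepsilon k$, with equality for $z=\varepsilon^*k$.*

*Proof:* For $s\ge\ln2$ we have $\varphi(z/t)>s$ exactly when $t>z/s^*$. Hence
$$\int_0^k\varphi(z/t)\,dt=k\ln2+\int_{\ln2}^\infty\max\Big\{0,\,k-\frac z{s^*}\Big\}\,ds\ \ge\ k\ln2+\int_{\ln2}^{\varepsilon}\Big(k-\frac z{s^*}\Big)ds .$$
By (1) the right side equals $\varepsilon k-z$. If $z=\varepsilon^*k$, the decreasing function $k-z/s^*$ changes sign at $s=\varepsilon$, so equality holds. $\square$

*Proof of the upper bound in Theorem 1.2:* Let $z=\varepsilon^*k$, $h=\lceil\sqrt{k\ln k}\,\rceil$ and $j_0=\lceil z/\ln2\rceil<k$. Choose integers $j_0<j_1<\dots<j_n=k$ with gaps at most $h$ and $n\le k/h+1$. For $t\ge1$ put $s_t=(z/j_t)^*$. Then $s_t=\varphi(z/j_t)\in[\ln2,\varepsilon]$.

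Let $T_0$ be the full binary tree of height $j_0$. The root of $T_t$ carries a $(j_t-j_{t-1},\,j_t,\,s_t)$-block. Each of its positive edges leads to a new copy of $T_{t-1}$, and each of its negative edges ends in a leaf. Thus the root has at most
$$P_t:=k^3e^{(j_t-j_{t-1})s_t}$$
positive edges and at most $k^3e^z$ negative edges.

Every branch of $T_t$ carries exactly $j_t$ literals, and we let each leaf take all of them. By Observation 2.1, $T_n$ yields an unsatisfiable $k$-CNF formula. Let $m_t$ and $e_t$ be the numbers of clauses and conflicts for $T_t$. Define $M_0=2^{j_0}\in[e^z,2e^z]$ and $M_t=2P_tM_{t-1}$.

**Claim:** $m_t\le M_t$ and $e_t\le k^3e^zM_t$.

For $t=0$ this follows from $e_0\le M_0^2/2$. Let $t\ge1$. Two leaves below different positive edges of the root are not in conflict, and neither are two leaves at its negative edges. Therefore
$$m_t\le P_tm_{t-1}+k^3e^z,\qquad e_t\le P_te_{t-1}+P_tm_{t-1}\cdot k^3e^z .$$
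As $P_t\ge k^3$ and $M_{t-1}\ge e^z$, the claim follows by induction.

The function $\varphi(z/t)$ is nondecreasing in $t$ and takes values in $[\ln2,\varepsilon]$ on $(0,k]$. Comparing a Riemann sum with the integral gives
$$\ln M_n\le\int_0^k\varphi(z/t)\,dt+\varepsilon h+n\ln(2k^3).$$
By the claim and Lemma 2.3, $\ln e_n\le\varepsilon k+O(\sqrt{k\ln k})$. $\square$

## 3 Every unsatisfiable $k$-CNF formula has many conflicts

We use the Local Lemma [3] together with the standard bound on conditional probabilities [7, Theorem 2.1]. Consider finitely many bad events determined by independent random variables. For an event $A$, let $\Gamma(A)$ be the set of bad events other than $A$ that share a variable with it. Suppose that numbers $x_B\in(0,1)$ satisfy $\Pr[B]\le x_B\prod_{B'\in\Gamma(B)}(1-x_{B'})$ for each bad event $B$. Then with positive probability no bad event occurs. Conditioning on this multiplies the probability of any event $A$ by at most $\prod_{B\in\Gamma(A)}(1-x_B)^{-1}$.

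Discarding null events and taking $x_B=2\Pr[B]$ gives the form we need.

**Lemma 3.1.** *Suppose that each bad event is determined by a nonempty set of at most $2k$ variables, and that for each variable the probabilities of the bad events involving it sum to at most $1/(16k)$. Then with positive probability no bad event occurs. Moreover, conditioning on avoiding any subfamily of the bad events at most doubles the probability of an event determined by at most $2k$ variables.*

Now let $F$ be an unsatisfiable $k$-CNF formula. We may assume that $e(F)\le\gamma^k$ and that $F$ has no pure literal. Then every clause lies in a conflict, so $F$ has at most $2k\gamma^k\le4^k$ variables. Since two clauses clash in at most $k$ variables,
$$\sum_u d(u)d(\bar u)\le2k\,e(F),\tag{2}$$
where $u$ runs over all literals.

A *scoring* gives every variable $x$ a number $U(x)\in[0,1]$, and we set $U(\bar x)=1-U(x)$. A set of literals is *$\rho$-low* if all its scores are at most $\rho$. The proof rests on three propositions. The first adapts an idea from the greedy hypergraph colorings of Pluhár [10] and of Cherkashin and Kozik [1].

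**Proposition 3.2.** *If no score equals $\frac12$, then there is a $\frac12$-low clause $C$ such that, for every $u\in C$, some clause containing $\bar u$ is $U(\bar u)$-low.*

We want to show that such a configuration is unlikely when $F$ has few conflicts. The obstacle is that the clauses involved may share many variables. The other two propositions deal with this. Put $\Lambda=e^{\sqrt{k\ln k}}$.

**Proposition 3.3.** *The variables can be given levels $\mathrm{lev}(x)\in\{1,\dots,K\}$, with $K=O(\sqrt{k/\ln k})$, such that for every variable $y$*
$$\sum_{u:\ \mathrm{lev}(u)\ge\mathrm{lev}(y)}\ \ \sum_{D:\ u\in D,\ y\in\mathrm{vbl}(D)}\frac1{d(u)}\ \le\ 2k\Lambda .$$
*Here a literal has the level of its variable.*

Fix such levels, and let $D_{\le t}$ be the set of literals of $D$ of level at most $t$. Let
$$R=\{e^{-m/i}:m,i\in\mathbb Z,\ 0\le m<k,\ 1\le i\le k\},\qquad M=2k^3\Lambda(32k^3)^K .$$
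Note that $|R|\le k^2$ and $4^KM=e^{O(\sqrt{k\ln k})}$.

**Proposition 3.4.** *There is a random scoring, whose distribution has a density, with the following properties.*

*(i) Given the scores on the levels below $t$, an event determined by at most $2k$ variables of level $t$ is at most 4 times as likely as under independent uniform scores.*

*(ii) Almost surely, for every literal $u$ and every $\rho\in R$, with $t=\mathrm{lev}(u)$,*
$$\sum_{D\ni u:\ D_{\le t}\text{ is $\rho$-low}}\rho^{-|D_{\le t}|}\ \le\ M\,d(u).$$

We first deduce the theorem and then prove the propositions.

*Proof of the lower bound in Theorem 1.2:* Take the random scoring of Proposition 3.4. List the literals of each clause $C$ as $u_1,\dots,u_k$ in a fixed order of nondecreasing level. For integers $1\le i,z\le k$ put $\rho=e^{-(z-1)/i}\in R$, and let $B(C,i,z)$ be the event that

(a) $U(u_j)\le e^{-\varphi(z/j)}$ for all $j=1,\dots,k$, and

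(b) some clause $D\ni\bar u_i$ is $\rho$-low.

Almost surely one of these events occurs. To see this, take $C$ from Proposition 3.2, and let $i$ be an index $j$ maximizing $-j\ln(1-U(u_j))$. The maximum $z'$ almost surely lies in $(0,k\ln2)$. Put $z=\lceil z'\rceil$. Then $U(u_j)\le\min\{\frac12,1-e^{-z/j}\}$ for all $j$, which is (a). Moreover $U(\bar u_i)=e^{-z'/i}\le\rho$, which gives (b).

Now fix $C,i,z$ and let $t=\mathrm{lev}(u_i)$. Let $\pi_{\le}$ be the product of the bounds in (a) over the literals of level at most $t$, and let $\pi_>$ be the product over the others.

The clause $C$ has at most $k-i$ literals above level $t$. So any clause $D$ has at least $i-|D_{\le t}|$ literals above level $t$ whose variables do not occur in $C$. Condition on the scores up to level $t$ and apply Proposition 3.4(i) to the remaining levels one at a time. The probability that the literals of $C$ above level $t$ satisfy (a), and those of $D$ are $\rho$-low, is then at most
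$$4^{K-t}\,\pi_>\,\rho^{\,i-|D_{\le t}|}.$$
Sum this over the clauses $D\ni\bar u_i$ for which $D_{\le t}$ is $\rho$-low. By Proposition 3.4(ii) the sum is almost surely at most $4^{K-t}\pi_>\rho^iM\,d(\bar u_i)$.

By Proposition 3.4(i) again, the literals of $C_{\le t}$ satisfy (a) with probability at most $4^t\pi_\le$. Hence
$$\Pr[B(C,i,z)]\le4^KM\,d(\bar u_i)\exp\Big(1-z-\sum_{j=1}^k\varphi(z/j)\Big).$$
By monotonicity, $\varphi(z/j)$ is at least the average of $\varphi(z/\tau)$ over $\tau\in(j-1,j)$. So Lemma 2.3 bounds the exponential by $e\gamma^{-k}$. Summing over $C,i,z$ and using (2), we obtain
$$1\le 2e\,k^2\,4^KM\,\gamma^{-k}\,e(F).$$
Thus $e(F)\ge\gamma^ke^{-O(\sqrt{k\ln k})}$. $\square$

*Proof of Proposition 3.2:* Call a literal $w$ with $U(w)>\frac12$ *protected* if it has the largest score in some clause. Make each literal of score above $\frac12$ true if it is protected and false otherwise. This defines an assignment, so some clause $C$ is violated.

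A clause with a score above $\frac12$ contains a protected literal, so $C$ is $\frac12$-low. For $u\in C$ the literal $\bar u$ is true and has score above $\frac12$. It is therefore protected. $\square$

*Proof of Proposition 3.3:* For variables $x,y$ let
$$w(x,y)=\sum_{u\in\{x,\bar x\}}\frac{|\{D:u\in D,\ y\in\mathrm{vbl}(D)\}|}{d(u)} .$$
Then $\sum_yw(x,y)=2k$ for every $x$. Let $X_1$ be the set of all variables. Given $X_t$, assign level $t$ to those $y\in X_t$ with $\sum_{x\in X_t}w(x,y)\le2k\Lambda$, and let $X_{t+1}$ consist of the rest.

Double counting gives $|X_{t+1}|\le|X_t|/\Lambda$. As $|X_1|\le4^k$, the process ends after $O(\sqrt{k/\ln k})$ steps. The required inequality is the condition under which $y$ received its level. $\square$

For Proposition 3.4 we need a rounding lemma. It is in the spirit of the soft-core Local Lemma of Scott and Sokal [14] and the partial resampling bounds of Harris and Srinivasan [8].

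**Lemma 3.5.** *Let $X$ be uniform in a cube $[0,1]^n$. Let each of $f_1,\dots,f_N$ be a finite sum of bounded nonnegative measurable functions of $X$, called terms, each involving at most $k$ coordinates. Let $B>0$, and suppose that*

- *$\mathbb Ef_i\le B$ for every $i$;*
- *for every coordinate, the expectations of the terms involving it, taken over all the $f_i$, sum to at most $B$.*

*Then there is a distribution $\mu$ on the cube, with a density, under which $f_i\le16kB\ln(4N)$ almost surely for all $i$, and $\mu(A)\le4\Pr[X\in A]$ for every event $A$ determined by at most $2k$ coordinates.*

*Proof:* After scaling we may assume $B=1/(16k)$. For each term $g$ take an independent exponential variable $Y_g$ of mean 1, and declare the event $Y_g<g(X)$ bad. Its probability is at most $\mathbb Eg$, so Lemma 3.1 applies.

Let $\nu$ be the distribution of $X$ conditioned on avoiding all bad events. Its density is proportional to $\exp(-\sum_if_i)$, and $\nu(A)\le2\Pr[X\in A]$ for the events $A$ in the statement.

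Let $G_i$ be the event that all bad events coming from $f_i$ are avoided. The form of the density gives
$$\mathbb E_\nu e^{f_i}=\frac{\Pr[\bigcap_{j\ne i}G_j]}{\Pr[\bigcap_jG_j]}=\frac1{\Pr[G_i\mid\bigcap_{j\ne i}G_j]}\le\frac1{1-2\,\mathbb Ef_i}\le2,$$
where we used Lemma 3.1 and a union bound. By Markov's inequality, $\nu(f_i>\ln(4N))\le1/(2N)$. So with $\nu$-probability at least $\frac12$ all $f_i$ are at most $\ln(4N)$. Let $\mu$ be $\nu$ conditioned on this event. $\square$

*Proof of Proposition 3.4:* We choose the scores level by level, starting with level 1. For a clause $D$ and a variable $y$ define
$$W_t(D)=\sum_{\rho\in R:\ D_{\le t}\text{ is $\rho$-low}}\rho^{-|D_{\le t}|},\qquad L_t(y)=\sum_{u:\ \mathrm{lev}(u)\ge\mathrm{lev}(y)}\ \sum_{D:\ u\in D,\ y\in\mathrm{vbl}(D)}\frac{W_t(D)}{d(u)} .$$
We maintain the bound
$$L_t(y)\le M_t:=2k^3\Lambda(32k^3)^t\qquad\text{for all $y$ with }\mathrm{lev}(y)\ge t .$$
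For $t=0$ it follows from Proposition 3.3, since $W_0(D)=|R|\le k^2$.

Suppose the levels below $t$ have been scored. Under uniform scores on level $t$ we have $\mathbb EW_t(D)=W_{t-1}(D)$. We apply Lemma 3.5 to the functions $L_t(y)$ with $\mathrm{lev}(y)\ge t$. Their terms $W_t(D)/d(u)$ are indexed by triples $(y,u,D)$.

Each function has expectation at most $M_{t-1}$. Now let $x$ be a variable of level $t$. A term involving $x$ has $x\in\mathrm{vbl}(D)$ and $\mathrm{lev}(u)\ge\mathrm{lev}(x)$, and each pair $(u,D)$ comes with at most $k$ choices of $y$. So the expectations of these terms sum to at most $kL_{t-1}(x)\le kM_{t-1}$.

We may therefore take $B=kM_{t-1}$ and $N\le4^k$. As $\ln(4N)\le2k$, the lemma gives a distribution for level $t$ that satisfies (i) and keeps $L_t(y)\le M_t$. This distribution depends on the earlier scores only through finitely many threshold comparisons, so the joint distribution is well defined and has a density.

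Finally, let $u$ be a literal of level $t$ on the variable $y$. Then $\sum_{D\ni u}W_t(D)\le d(u)L_t(y)\le M\,d(u)$, which implies (ii). $\square$

## 4 Unsatisfiable formulas in which every variable causes few conflicts

In this section the leaves no longer use their whole branches. Throughout, $h=\lceil\sqrt k\,\rceil$, so that $k^{O(h)}=e^{o(k)}$.

### 4.1 Proof of Theorem 1.5

Let $\alpha=\ln a$ and $\beta=\ln b$. Substituting $\rho=e^{-s^*}$ gives
$$\psi(a,b)=\min_{s\ge\ln2}\Big(\frac{\alpha}{s^*}+\frac{\beta-\alpha}{s}\Big).$$

**(i)** Choose $s\ge\ln2$ and $\eta>0$ with $(\alpha+\eta)/s^*+(\beta-\alpha)/s\le1$. Make each variable true with probability $e^{-s^*}$, independently.

If a clause has at least $(\alpha+\eta)k/s^*$ negative literals, delete its positive ones. It is then violated with probability at most $e^{-(\alpha+\eta)k}$, and each variable lies in at most $a^k$ such truncated clauses.

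Since $s\ge s^*$, every other clause is violated with probability at most $e^{-(\alpha+\eta)k-(\beta-\alpha)k}=e^{-(\beta+\eta)k}$. Each variable lies in at most $2b^k$ of these. The probabilities at each variable sum to at most $3e^{-\eta k}$, so Lemma 3.1 gives a satisfying assignment.

**(ii)** Taking $s=\ln2$ shows that $b>2$. Fix $s_0>\ln2$ with $s_0^*\le\alpha/2$. By uniform continuity there are $\eta\in(0,\alpha/2)$ and $s_0>s_1>\dots>s_m=\ln2$, all independent of $k$, such that
$$\frac{\alpha-\eta}{s_i^*}+\frac{\beta-\alpha}{s_{i-1}}\ge1\qquad(1\le i\le m).$$
Put $q_i=\min\{k,\lceil(\alpha-\eta)k/s_i^*\rceil\}$. Then $q_0=k$, and $k-q_i\le(\beta-\alpha)k/s_{i-1}$ for $i\ge1$.

Our tree has inner nodes at the depths $0,\dots,(m+1)h-1$. Those at depths $ih,\dots,(i+1)h-1$ form *phase $i$* and carry $(h,q_i,s_i)$-blocks. All negative edges end in leaves, and so do the positive edges from the last depth.

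Order each label arbitrarily and, as in [5], let each leaf take the last $k$ literals on its branch. There are enough literals because $q_0=k$ and $h^2\ge k$. By Observation 2.1 it remains to bound the degrees.

A node has at most $e^{(\alpha-\eta)k+o(k)}\le a^k$ negative edges. This bounds the degree of every negative literal.

Let $x$ be a positive literal from the block of a node $v$. Consider a leaf that uses $x$ and lies at a negative edge of a node $w$ in phase $i$. Then $i\ge1$, and $w$ is a descendant of $v$ at a distance $n\le\lceil(k-q_i)/h\rceil\le h$. The path from $v$ to $w$ stays in the phases $i-1$ and $i$. So for each $n$ there are at most
$$(k^3e^{hs_{i-1}})^n\le e^{(\beta-\alpha)k+o(k)}$$
such nodes $w$. In total, these leaves contribute at most $e^{(\beta-\eta)k+o(k)}$ to $d(x)$.

A leaf at a positive edge uses $x$ only if $v$ is in phase $m$. Such leaves contribute at most $(k^32^h)^h=2^{k+o(k)}$. Altogether $d(x)\le b^k$. $\square$

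### 4.2 Proof of Theorem 1.4

As in [5] and [9], we build trees from smaller ones while keeping track of the unfinished clauses. A *$(j,m)$-tree* is a block tree, with a clause chosen for each leaf as in Observation 2.1, such that

- at most $m$ leaves are *open* and have $j$ literals, where $j\le k$;
- all other leaves have $k$ literals;
- $d(x)d(\bar x)\le2.21^k$ for every variable, where degrees count leaves.

Let $v_1=\ln3.06$, $r=v_1^*=0.39570\ldots$ and $\lambda=0.396$. Then $r<\lambda$ and $e^{2\lambda}<2.21$. Evaluating the two terms gives
$$\frac{v_1}{r}-\int_{\ln2}^{v_1}\frac{dv}{v^*}=2.8263\ldots-0.8287\ldots<2.\tag{3}$$

Call $y\in[0,1]$ *attainable* if for all large $k$ there is a $(j,m)$-tree with $j\ge(1-y)k$ and $m\le e^{\lambda k+o(k)}$. A single leaf shows that 1 is attainable, and the theorem follows if 0 is attainable. So it suffices to apply the next lemma a bounded number of times.

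**Lemma 4.1.** *If $y>0$ is attainable, then so is $\max\{0,\ y-(\lambda/r-1)\}$.*

*Proof:* Let $G$ be a tree witnessing $y$, whose open leaves have $k-q$ literals. Then $q\le yk$, and we may assume $q\ge1$. For $0\le u<\lambda$ put
$$\chi(u)=\min\Big\{\ln2,\ \max\Big\{r,\Big(\frac{\lambda-u}{y}\Big)^*\Big\}\Big\}.$$
This function is nondecreasing.

We construct $(j_t,k^{3t}e^{u_tk})$-trees $T_t$, starting from a single open leaf with $j_0=u_0=0$. As long as $u_t<\lambda$ and $j_t<k$, let
$$s=\chi(u_t),\qquad p=\min\{h,k-j_t\},\qquad j_{t+1}=j_t+p,\qquad u_{t+1}=u_t+ps/k .$$
There are at most $h$ steps. We distinguish two cases.

*Case 1: $s=\ln2$.* Attach a copy of $T_t$ to every leaf of a full binary tree of height $p$. Every open leaf takes the $p$ new literals on its branch. Each new literal has degree at most $e^{\lambda k+o(k)}$.

*Case 2: $s<\ln2$.* Here $s^*\le(\lambda-u_t)/y$. Take a root with a $(p,q,s)$-block. Attach copies of $T_t$ to its positive edges and copies of $G$ to its negative edges. Every open leaf takes the label of the new edge on its branch. This completes the open leaves in the copies of $G$, and we no longer count them as open. For a new variable $x$,
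$$d(x)\le e^{u_tk+o(k)},\qquad d(\bar x)\le k^3e^{qs^*}\cdot e^{\lambda k+o(k)}\le e^{(2\lambda-u_t)k+o(k)} .$$

In both cases $d(x)d(\bar x)\le e^{2\lambda k+o(k)}\le2.21^k$ for the new variables. The degrees of old variables do not change, and $T_{t+1}$ has at most $k^{3(t+1)}e^{u_{t+1}k}$ open leaves.

The final tree has at most $e^{\lambda k+o(k)}$ open leaves. If it has $j_t=k$, we are done. Otherwise $u_t\ge\lambda$. Since $1/\chi$ is nonincreasing,
$$\frac{j_t}k=\sum_{i<t}\frac{u_{i+1}-u_i}{\chi(u_i)}\ \ge\ \int_0^\lambda\frac{du}{\chi(u)}=\frac\lambda r-\int_0^\lambda\Big(\frac1r-\frac1{\chi(u)}\Big)du .$$
Substitute $v=(\lambda-u)/y$ in the last integral. The integrand is nonnegative and vanishes for $v\ge v_1$. So this integral is at most
$$y\int_0^{v_1}\Big(\frac1r-\frac1{\min\{\ln2,v^*\}}\Big)dv=y\Big(\frac{v_1}r-1-\int_{\ln2}^{v_1}\frac{dv}{v^*}\Big),$$
which is less than $y$ by (3). Thus $j_t\ge(\lambda/r-y)k$, as required. $\square$

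## Appendix

### A Finding a variable with many conflicts

*Proof of Theorem 1.3:* Let $c=10^{-4}$, $g=0.006$ and $\kappa=1-2g=0.988$. Since $2^{1+c}>2.0001$, it suffices to show that a $k$-CNF formula with $d(x)d(\bar x)\le2^{(1+c)k}$ for all $x$ is satisfiable. We may assume that it has no pure literal, so every degree is at most $2^{(1+c)k}$. We will leave some variables unassigned at first, and then use them to satisfy the remaining clauses.

**Literals.** A literal $u$ is *heavy* if $d(u)>2^{(0.7+c)k}$, and then $\bar u$ is *light*. Both have *rank* 2 if $d(u)>2^{(0.8+c)k}$, and rank 1 otherwise. A light literal $\bar u$ of rank 2 is *special* if $d(u)\le2^{(0.9+c)k}$. It follows that

- light literals have degree below $2^{0.3k}$;
- light literals of rank 2 have degree below $2^{0.2k}$;
- light literals of rank 2 that are not special have degree below $2^{0.1k}$.

A heavy literal $u\in C$ is *tied in $C$* if $\bar u$ is special and $C$ shares a light literal with some clause containing $\bar u$. A literal is tied in at most $2^{0.2k}\cdot k\cdot2^{0.3k}$ clauses. Put $d_C(u)=k2^{0.5k}$ if $u$ is tied in $C$, and $d_C(u)=d(u)$ otherwise. Then for every literal $u$,
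$$\sum_{C\ni u}\frac1{d_C(u)}\le2.\tag{4}$$

**Clauses.** A clause $C$ is *thin* if it has a nonempty subset $T(C)$ such that $d_C(u)\le2^{\kappa|T(C)|}/k^2$ for all $u\in T(C)$. We fix one such subset. Otherwise $C$ is *thick*. For each fixed $z>0$, a thick clause satisfies
$$|\{u\in C:d_C(u)\le2^{zk}\}|\le(z/\kappa+o(1))k,\tag{5}$$
since otherwise the set on the left would make it thin.

For a thick clause $C$, let $S(C)$ consist of its heavy literals that are not tied in it. If $C$ has more than $k/4$ light literals, add its special literals to $S(C)$.

**The random partial assignment.** The variables are treated independently. A heavy literal of rank $i$ is true with probability $\frac12$. Its variable is left *free* with probability $(2^{ig}-1)/2$. Otherwise the literal is false, which has probability $(2-2^{ig})/2\le2^{-1-ig}$. Consequently a light literal of rank $i$ is false with probability $\frac12$, and fails to be true with probability $2^{-1+ig}$.

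All other variables are set by fair coins. Every literal fails to be true with probability at most $2^{-\kappa}$. We consider three kinds of bad events.

**(a)** *For a thin clause $C$, no literal of $T(C)$ is true.* The probability is at most $1/(k^2d_C(u))$ for every $u\in T(C)$. By (4), these events contribute at most $4/k^2$ at each variable.

**(b)** *For a thick clause $C$, no literal of $C$ is true and no literal of $S(C)$ is free.* Let $R_1$ be the sum of the ranks of the untied heavy literals of $C$. Let $R_2$ be the sum of the ranks of its light literals outside $S(C)$. The probability is at most $2^{-k-g(R_1-R_2)}$.

A literal with $d_C(u)>2^{(0.7+c)k}$ is heavy and untied. So (5), applied with $z=0.7+c$ and $z=0.8+c$, gives
$$R_1\ge\Big(2-\frac{1.5+2c}\kappa-o(1)\Big)k\ge0.4815k .$$
If $C$ has at most $k/4$ light literals, then $R_2\le(0.25+0.2/\kappa+o(1))k$ by (5). Otherwise the special literals lie in $S(C)$, and $R_2\le((0.3+0.1)/\kappa+o(1))k$. In both cases $R_2\le0.4525k$.

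Hence $g(R_1-R_2)\ge0.000174k$. A variable lies in at most $2\cdot2^{(1+c)k}$ clauses, so the contribution at each variable is exponentially small.

**(c)** *For thick clauses $C,D$ and a heavy literal $u\in S(C)$ with $\bar u\in S(D)$, no literal of $C\cup L(D)$ is true.* Here $L(D)$ is the set of light literals of $D$.

Since $\bar u\in S(D)$ is light, it is special and $|L(D)|>k/4$. Since $u$ is not tied in $C$, the sets $C$ and $L(D)$ are disjoint. If their union contains both literals of a variable, that variable must be free, which has probability at most $\frac14\le2^{-2\kappa}$. So the event has probability at most $2^{-1.25\kappa k}=2^{-1.235k}$.

A given variable occurs in $C$ for at most $2\cdot2^{(1+c)k}\cdot k\cdot2^{0.2k}$ triples $(C,u,D)$. It occurs in $L(D)$ for at most $2^{0.3k}\cdot k\cdot2^{(0.9+c)k}$ triples. Both numbers are $O(k2^{(1.2+c)k})$, so the contribution is again exponentially small.

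By Lemma 3.1 some partial assignment avoids all these events. By (a) it satisfies every thin clause. By (b), each clause $C$ that is not yet satisfied has a free literal in $S(C)$, and we choose one. By (c), no two chosen literals are complementary. Making all chosen literals true satisfies the formula. $\square$

## References

[1] D. Cherkashin and J. Kozik, A note on random greedy coloring of uniform hypergraphs, *Random Structures Algorithms* 47 (2015).

[2] P. Erdős, On a combinatorial problem II, *Acta Math. Acad. Sci. Hungar.* 15 (1964).

[3] P. Erdős and L. Lovász, Problems and results on 3-chromatic hypergraphs and some related questions, in *Infinite and Finite Sets*, North-Holland, 1975.

[4] P. Erdős and J. Spencer, Lopsided Lovász Local Lemma and Latin transversals, *Discrete Appl. Math.* 30 (1991).

[5] H. Gebauer, Disproof of the Neighborhood Conjecture with implications to SAT, arXiv, 2009; *Combinatorica* 32 (2012).

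[6] H. Gebauer, T. Szabó and G. Tardos, The Local Lemma is asymptotically tight for SAT, *J. ACM* 63 (2016); arXiv:1006.0744.

[7] B. Haeupler, B. Saha and A. Srinivasan, New constructive aspects of the Lovász Local Lemma, *J. ACM* 58 (2011); arXiv:1001.1231.

[8] D. G. Harris and A. Srinivasan, The Moser–Tardos framework with partial resampling, *J. ACM* 66 (2019).

[9] S. Hoory and S. Szeider, A note on unsatisfiable $k$-CNF formulas with few occurrences per variable, *SIAM J. Discrete Math.* 20 (2006).

[10] A. Pluhár, Greedy colorings of uniform hypergraphs, *Random Structures Algorithms* 35 (2009).

[11] D. Scheder, Unsatisfiable CNF formulas contain many conflicts, *Proc. ISAAC 2013*.

[12] D. Scheder and P. Zumstein, How many conflicts does it need to be unsatisfiable?, *Proc. SAT 2008*.

[13] D. Scheder and P. Zumstein, Unsatisfiable CNF formulas need many conflicts, arXiv:0806.1148.

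[14] A. D. Scott and A. D. Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lovász Local Lemma, *J. Stat. Phys.* 118 (2005).
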